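\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,times}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u_\ep}
\newcommand{\uk}{u_{\ep,k}}
\newcommand{\lamk}{\lambda_{\ep,k}}
\newcommand{\om}{\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[A mass conserving Allen-Cahn equation]
{A short convergence proof for a mass conserving Allen-Cahn
equation with a nonlocal and local multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfaro and Alifrangis proved that the mass conserving Allen-Cahn
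equation of Brassel and Bretin converges to the volume preserving
mean curvature flow, with an $L^2$ error estimate of arbitrary
order. We give a short, self-contained proof of their results. The
approximate solutions come from iterating one linear problem for
the phase. The error estimate comes from completing two squares:
the first replaces the spectral theorem of de Mottoni, Schatzman
and Chen, and the second controls the Lagrange multiplier.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent{\bf Setting of the problem.} Let $\om\subset\R^N$,
$N\geq2$, be a smooth bounded domain with outer normal $\nu$. As in
the theorems of \cite{AA}, we take $f(u)=u(1-u^2)$ and
$W(u)=\frac14(1-u^2)^2$. Brassel and Bretin \cite{BB} introduced
the problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t\ue=\Delta\ue+\dfrac1{\ep^2}\Big(f(\ue)
-\dfrac{\int_\om f(\ue)}{\int_\om\sqrt{4W(\ue)}}\sqrt{4W(\ue)}\Big)
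&\text{in }\om\times(0,\infty),\\
\partial_\nu\ue=0&\text{on }\partial\om\times(0,\infty),\\
\ue(\cdot,0)=g_\ep&\text{in }\om,
\end{cases}
\end{equation}
whose solutions keep the mass $\int_\om\ue$ constant. Our data
$g_\ep$ take values in $[-1,1]$. By the maximum principle so does
$\ue$, and therefore $\sqrt{4W(\ue)}=1-\ue^2$. As $\ep\to0$, the
transition layer of $\ue$ follows the volume preserving mean
curvature flow
\begin{equation}\label{flow}
V_n=-\kappa+\overline\kappa\quad\text{on }\Gamma_t,
\end{equation}
where $V_n$ is the outward normal velocity, $\kappa$ is the sum of
the principal curvatures, and a bar denotes the mean over
$\Gamma_t$.

\medskip

\noindent{\bf Related works and comments.} This limit was derived
formally in \cite{BB} and proved by Alfaro and Alifrangis
\cite{AA}. Their method goes back to de Mottoni and Schatzman
\cite{MS}, and had been applied by Chen, Hilhorst and Logak
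\cite{CHL} to the equation of Rubinstein and Sternberg \cite{RS},
whose multiplier is constant in space. The proof in \cite{AA} has
three substantial parts: matched asymptotic expansions to all
orders, the spectral theorem of Chen \cite{Chen}, and an expansion
of the difference between the exact and approximate multipliers.

Kroemer and Laux \cite{KL} treat the related equation of Golovaty
\cite{Gol} by the relative entropy method of Fischer, Laux and Simon
\cite{FLS}. They obtain the rate $O(\ep)$ in $L^1$ towards the sharp
interface. Their argument uses a gradient flow structure which comes
from a different conserved quantity, and it does not address errors
of higher order.

We keep the outline of \cite{MS,CHL,AA}, namely an approximate
solution followed by an energy estimate, and replace each of the
three parts.
\begin{itemize}
\item We look for the approximate solution in the form
$\tanh(y/\sqrt2)$, a change of unknown familiar from \cite{ESS,Ilm}.
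In the equation for the phase $y$ the multiplier is an additive
term. Each solution of one fixed linear problem gains a factor
$\ep$, so there are no series to expand or match.
\item We prove the spectral bound directly from
$\int|\nabla R-RX|^2\geq0$, with an explicit vector field $X$. This
is the classical device behind Hardy's inequality. Our $X$ is built
on a shortened normal field like the one in \cite{FLS}, and the
shortening yields an extra coercive term away from the interface.
\item We read the difference of the multipliers from the integrated
error equation. The favorable square found in \cite{AA} then appears
at once, and the extra coercive term absorbs what remains.
\end{itemize}
The treatment of the cubic remainder and the final continuation
argument are those of \cite{CHL}; we include their proofs. The only
results used without proof are the Sobolev-Poincar\'e inequality
and standard linear parabolic theory.

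\section{Statement of the results}\label{s:results}

\noindent{\bf The flow \eqref{flow}.} We fix a smooth solution
$(\Gamma_t)_{0\leq t\leq T}$ of \eqref{flow}, where
$\Gamma_t=\partial\om_t$ and $\om_t\subset\subset\om$; see
\cite{Hui,ES} for its existence. The volume $|\om_t|$ is constant.
Let $d(x,t)$ be the signed distance to $\Gamma_t$, negative in
$\om_t$, and let $\tilde u:=\sgn d$.

Choose diffeomorphisms $X_0(\cdot,t):\Gamma_0\to\Gamma_t$ depending
smoothly on $t$, and let $n(s,t)$ be the outer unit normal at
$X_0(s,t)$. Fix $r_0>0$ so small that
$$
(r,s)\mapsto x=X_0(s,t)+r\,n(s,t)
$$
is a diffeomorphism from $[-2r_0,2r_0]\times\Gamma_0$ onto a compact
tube $\{|d|\leq2r_0\}\subset\om$. Its inverse is $r=d(x,t)$,
$s=S(x,t)$. Throughout the paper,
$$
\rho:=d/\ep,\qquad\theta(\rho):=\tanh(\rho/\sqrt2).
$$

\medskip

\noindent{\bf Main results.} Set
$$
F_\lambda(v):=(1-v^2)(v-\ep\lambda),\qquad
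P[v,\lambda]:=\partial_tv-\Delta v-\ep^{-2}F_\lambda(v).
$$
The equation in \eqref{eq} reads $P[\ue,\lambda_\ep]=0$, where
$\ep\lambda_\ep(t):=\int_\om f(\ue)/\int_\om(1-\ue^2)$.

\begin{defi}\label{def:layer}
A family of pairs of smooth functions $(v(x,t),\lambda(t))$, indexed
by small $\ep>0$, is a {\it layer} if
\begin{equation}\label{constraints}
\partial_\nu v=0\ \text{ on }\partial\om\times[0,T],\qquad
\frac d{dt}\int_\om v=0,
\end{equation}
and if there are smooth functions $h=h_\ep(s,t)$ such that,
uniformly on $\om\times[0,T]$,
\begin{equation}\label{shape}
|\lambda|+|h|=O(1),\quad v=q+O(\ep^2),\quad\text{where }
q:=\begin{cases}\theta(\rho+h)&\text{if }|d|<r_0,\\
\tilde u&\text{if }|d|\geq r_0.\end{cases}
\end{equation}
\end{defi}

\begin{thm}[Approximate solutions]\label{th:approx}
For every integer $k\geq1$ there is a layer $(\uk,\lamk)$ such that
\begin{equation}\label{residual}
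\|P[\uk,\lamk]\|_{L^\infty(\om\times(0,T))}=O(\ep^k).
\end{equation}
Moreover $|\uk(\cdot,0)|\leq1$, $|\uk|\leq1+O(\ep^{k+2})$, and
$\uk=\tilde u+O(\ep^{k+2})$ on $\{|d|\geq\sqrt\ep\}$.
\end{thm}

Because $|\uk|\leq1+O(\ep^{k+2})$, estimate \eqref{residual} also
holds when the factor $1-\uk^2$ in front of $\lamk$ is replaced by
$\sqrt{4W(\uk)}=|1-\uk^2|$.

\begin{thm}[Error estimate]\label{th:error}
Let $k>\max(N,4)$ be an integer, and let $(\uk,\lamk)$ be any layer
satisfying \eqref{residual}. Let $\ue$ solve \eqref{eq} with
$$
g_\ep=\uk(\cdot,0)+\phi_\ep\in[-1,1],\qquad\int_\om\phi_\ep=0,
\qquad\|\phi_\ep\|_{L^2(\om)}=O(\ep^{k-\frac12}).
$$
Then, for small $\ep>0$ and with $C$ independent of $\ep$,
$$
\sup_{0\leq t\leq T}\|\ue(\cdot,t)-\uk(\cdot,t)\|_{L^2(\om)}
\leq C\big(\|\phi_\ep\|_{L^2(\om)}+\ep^k\big)=O(\ep^{k-\frac12}).
$$
\end{thm}

Since $\|q-\tilde u\|_{L^2(\om)}=O(\ep^{1/2})$, the convergence to
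the flow \eqref{flow} follows:
$$
\sup_{0\leq t\leq T}\|\ue(\cdot,t)-\tilde u(\cdot,t)\|_{L^2(\om)}
=O(\ep^{1/2}).
$$

\begin{rem}
These statements contain Theorems 2.2 and 2.3 of \cite{AA} (in the
numbering of the arXiv version). The particular approximate
solutions built there are also layers, because the term of order
$\ep$ in their inner expansion vanishes and their outer expansion
is $\pm1$. Thus Theorem \ref{th:error} applies to them as well as to
ours.
\end{rem}

\medskip

\noindent{\bf Organization of the paper.} Section \ref{s:prelim}
solves the linear problem on which the construction rests. Theorem
\ref{th:approx} is proved in Section \ref{s:approx} and Theorem
\ref{th:error} in Section \ref{s:error}; the two proofs are
independent. We always take $\ep$ small, and $c$, $C$ denote
positive constants independent of $\ep$ and $t$.

\section{Preliminaries}\label{s:prelim}

\subsection{The linearized operator in the normal direction}

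The profile $\theta$ satisfies
\begin{equation}\label{theta}
\sqrt2\,\theta'=1-\theta^2,\qquad\theta''=-\sqrt2\,\theta\theta',
\qquad c\,e^{-\sqrt2|\rho|}\leq\theta'(\rho)\leq Ce^{-\sqrt2|\rho|}.
\end{equation}
In particular $|\theta^{(i)}|\leq C_i\theta'$ for all $i\geq1$.

For a family of smooth functions $\psi=\psi_\ep(\rho,s,t)$ on
$\R\times\Gamma_0\times[0,T]$, we write $\psi=\cO_j$ if, for each
derivative $\partial^\alpha$ of order $\geq0$, there are $C$ and
$\sigma$ independent of $\ep$ with
$$
|\partial^\alpha\psi|\leq C\ep^j(1+|\rho|)^\sigma.
$$
If $\psi$ does not depend on $\rho$, this means that all its
derivatives are $O(\ep^j)$. Clearly $\cO_i\cO_j=\cO_{i+j}$. Define
$$
\cL w:=-w_{\rho\rho}+2\sqrt2\,\theta w_\rho
=-\frac{(\theta'^2w_\rho)_\rho}{\theta'^2},\qquad
\langle g\rangle:=\frac{\int_\R g\,\theta'^2\,d\rho}
{\int_\R\theta'^2\,d\rho}.
$$

\begin{lem}[Solvability]\label{lem:ode}
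If $g=\cO_j$ and $\langle g\rangle=0$, then $\cL w=g$ has a solution
$w=\cO_j$, which is independent of $\ep$ if $g$ is.
\end{lem}

\begin{proof}
Define $w$ by $w(0,s,t)=0$ and
$$
w_\rho=\theta'^{-2}\int_\rho^\infty g\,\theta'^2
=-\theta'^{-2}\int_{-\infty}^\rho g\,\theta'^2.
$$
Use the first formula for $\rho\geq0$ and the second for
$\rho\leq0$. By \eqref{theta} they give the required bounds on
$w_\rho$, on $w$, and on their $(s,t)$-derivatives. Higher
$\rho$-derivatives are bounded by differentiating the equation.
\end{proof}

\subsection{Geometrical preliminaries}

In the tube, $dx=J(r,s,t)\,dr\,ds$ with $J$ smooth and positive, and
$J(0,s,t)\,ds$ is the area element of $\Gamma_t$. Since
$|\nabla d|=1$ and $\nabla d\cdot\nabla S^i=0$, the chain rule
gives, for $y=y(r,s,t)$,
\begin{equation}\label{chain}
(\partial_t-\Delta)y=-y_{rr}+(d_t-\Delta d)y_r+\cD y,\qquad
|\nabla y|^2=y_r^2+|\nabla^\Gamma y|^2.
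\end{equation}
Here, in local coordinates on $\Gamma_0$,
$$
\cD:=\partial_t+\sum_i(S^i_t-\Delta S^i)\partial_{s^i}
-\sum_{i,l}\nabla S^i\cdot\nabla S^l\,\partial_{s^i}\partial_{s^l},
\qquad\nabla^\Gamma:=\sum_i\nabla S^i\,\partial_{s^i}.
$$
On $\Gamma_t$ we have $V_n=-d_t$ and $\kappa=\Delta d$. Hence
\eqref{flow} says that
\begin{equation}\label{b}
d_t-\Delta d=-\overline\kappa(t)+r\,b(r,s,t)
\end{equation}
for a smooth function $b$.

We extend $J$, $b$ and the coefficients of $\cD$ and $\nabla^\Gamma$
to all $r\in\R$ by means of a cut-off equal to $1$ on $[-r_0,r_0]$.
Each of these functions, say $a$, then satisfies
\begin{equation}\label{freeze}
a(\ep\rho,s,t)=a(0,s,t)+\cO_1.
\end{equation}
We write $J_0$, $b_0$, $\cD_0$ for the values at $r=0$. The operator
$\cD_0$ is uniformly parabolic on the closed manifold $\Gamma_0$,
and has no term of order zero.

\begin{lem}[The linear problem]\label{lem:linear}
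Let $\gamma=\cO_0$ be independent of $\ep$. Given
$g(\rho,s,t)=\cO_j$ and $m(t)=\cO_j$, there are $h(s,t)$,
$w(\rho,s,t)$ and $\mu(t)$, all $\cO_j$, such that
$$
\cL w+\cD_0h+\gamma h+\mu=g,\qquad\overline h=m.
$$
\end{lem}

\begin{proof}
First solve, on $\Gamma_0\times[0,T]$,
$$
\cD_0H+\langle\gamma\rangle H
=\langle\gamma\rangle(\overline H-m)+\langle g\rangle,\qquad
H(\cdot,0)=0,
$$
by Picard iteration on the term $\overline H$. By the maximum
principle, the successive differences $Z_i$ obey
$\|Z_{i+1}(t)\|_\infty\leq C\int_0^t\|Z_i(\tau)\|_\infty\,d\tau$, so
the iteration converges uniformly. The map $H\mapsto\overline H$ is
bounded in every parabolic H\"older norm. Therefore the $L^p$ and
Schauder estimates \cite[Chapter IV]{LSU} show that $H$ is smooth,
and bound each of its derivatives by finitely many derivatives of
$\langle g\rangle$ and $m$. The coefficients do not depend on $\ep$,
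so $H=\cO_j$.

Put $h:=H-\overline H+m$ and $\mu:=\frac d{dt}(\overline H-m)$. Then
$\overline h=m$ and $\langle g-\cD_0h-\gamma h-\mu\rangle=0$, so
Lemma \ref{lem:ode} provides $w$.
\end{proof}

\section{The approximate solutions $\uk$, $\lamk$}\label{s:approx}

\subsection{The equation for the phase}

By \eqref{theta}, every smooth function $y$ satisfies
\begin{equation}\label{phase}
P[\theta(y),\lambda]=\theta'(y)\Big[(\partial_t-\Delta)y
+\sqrt2\,\theta(y)\big(|\nabla y|^2-\ep^{-2}\big)
+\sqrt2\,\ep^{-1}\lambda\Big].
\end{equation}
Our unknown is a triple $U=(h(s,t),w(\rho,s,t),\mu(t))$, to which we
associate
$$
\varphi:=h+\ep^2w,\qquad y:=\rho+\varphi,\qquad
\sqrt2\,\lambda:=\overline\kappa+\ep\mu.
$$
By \eqref{chain} and \eqref{b}, the bracket in \eqref{phase} is
equal, for $|d|\leq r_0$, to
\begin{equation}\label{Q}
\begin{aligned}
Q(U):={}&\rho b+\mu+\cD\varphi-w_{\rho\rho}
+\ep(\ep\rho b-\overline\kappa)w_\rho\\
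&+\sqrt2\,\theta(\rho+\varphi)
\big(2w_\rho+\ep^2w_\rho^2+|\nabla^\Gamma\varphi|^2\big).
\end{aligned}
\end{equation}
The coefficients are evaluated at $r=\ep\rho$, and this formula
defines $Q(U)$ for all $\rho\in\R$.

Next we cut off. Let $\ell:=(\ln\ep)^2$, so that $e^{-\ell}$ is
smaller than every power of $\ep$, while $\ep\ell^\sigma\to0$ for
every $\sigma$. Take an even $\chi\in C_c^\infty(-2,2)$ with
$0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and set
$$
v_U:=\tilde u+\chi(\rho/\ell)\big(\theta(\rho+\varphi)-\tilde u\big).
$$
This function is smooth, takes values in $[-1,1]$, and equals
$\tilde u$ for $|d|\geq2\ep\ell$. Its mass is
\begin{equation}\label{mass}
\int_\om v_U=\int_\om\tilde u+2\ep|\Gamma_t|\,M(U),
\end{equation}
where
$$
M(U):=\frac1{2|\Gamma_t|}\int_{\Gamma_0}\int_\R\chi(\rho/\ell)
\big(\theta(\rho+\varphi)-\sgn\rho\big)J(\ep\rho,s,t)\,d\rho\,ds.
$$
Since $\int_\om\tilde u$ is constant, our task is to make $Q(U)$ and
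$M(U)$ small.

\subsection{The iteration}

As $\langle\rho\rangle=0$, Lemma \ref{lem:ode} gives a function
$w_1=\cO_0$, independent of $\ep$, with $\cL w_1=-\rho b_0$. Set
$$
U_1:=(0,w_1,0),\qquad\gamma:=2\sqrt2\,\theta'(\rho)\,\partial_\rho w_1.
$$

\begin{lem}[Construction by induction]\label{lem:iteration}
For each $j\geq1$ there is $U_j=U_1+\cO_1$ such that $Q(U_j)=\cO_j$
and $M(U_j)=\cO_j$.
\end{lem}

\begin{proof}
Let $U=U_1+\cO_1$ and $U^*=(h^*,w^*,\mu^*)=\cO_j$, with $j\geq1$.
Then $\varphi=\cO_1$ and $\varphi^*:=h^*+\ep^2w^*=\cO_j$. All
derivatives of $\theta$ are bounded, so Taylor's formula gives
\begin{equation}\label{taylor}
\theta(\rho+\varphi)=\theta(\rho)+\cO_1,\qquad
\theta(\rho+\varphi+\varphi^*)-\theta(\rho+\varphi)
=\theta'(\rho)h^*+\cO_{j+1}.
\end{equation}
For $|\rho|\leq2\ell$ we have $|\varphi|+|\varphi^*|\leq1$. In that
range the bounds on both remainders, and on their derivatives, carry
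an additional factor $\theta'(\rho)$, by \eqref{theta}. These
remainders may therefore be integrated against $\chi(\rho/\ell)$
with no loss in $\ep$.

We begin with $U_1$. From \eqref{freeze} and \eqref{taylor},
$Q(U_1)=\rho b_0+\cL w_1+\cO_1=\cO_1$. In $M(U_1)$, replacing
$\varphi$ by $0$ and $J$ by $J_0$ costs $\cO_1$ and leaves an odd
integrand. Hence $M(U_1)=\cO_1$.

Now we replace $U$ by $U+U^*$. The first line of \eqref{Q} changes
by $\mu^*+\cD_0h^*-w^*_{\rho\rho}+\cO_{j+1}$. The last factor of the
second line equals $2\partial_\rho w_1+\cO_1$, and it changes by
$2w^*_\rho+\cO_{j+1}$. Together with \eqref{taylor}, this gives
\begin{equation}\label{dQ}
Q(U+U^*)-Q(U)=\cL w^*+\cD_0h^*+\gamma h^*+\mu^*+\cO_{j+1}.
\end{equation}
From \eqref{freeze}, \eqref{taylor} and
$\int_\R\chi(\rho/\ell)\theta'\,d\rho=2+O(e^{-\ell})$ we also get
\begin{equation}\label{dM}
M(U+U^*)-M(U)=\overline{h^*}+\cO_{j+1}.
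\end{equation}
Given $U_j$, let $U^*=\cO_j$ be the solution in Lemma
\ref{lem:linear} with $g=-Q(U_j)$ and $m=-M(U_j)$. By \eqref{dQ} and
\eqref{dM}, $U_{j+1}:=U_j+U^*$ has the required properties.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:approx}.} Take $U=U_{k+1}$
and let $\lamk$ be the associated $\lambda$. Both $h$ and $\lamk$
are bounded. Let $q$ be given by \eqref{shape} with this $h$.

For $|\rho|\leq\ell$ we have $v_U=\theta(\rho+\varphi)$ and
$|\varphi|+|h|\leq1$. Since $\theta'(\rho)$ dominates every
polynomial weight,
$$
|P[v_U,\lamk]|\leq C\theta'(\rho)|Q(U)|\leq C\ep^{k+1},\qquad
|v_U-q|\leq C\theta'(\rho)\ep^2|w|\leq C\ep^2.
$$
For $|\rho|\geq\ell$, the functions $q-\tilde u$ and $v_U-\tilde u$,
and the derivatives of the latter up to order two, are
$O(\ep^{-2}e^{-\ell})$. As $F_\lambda(\pm1)=0$, the bounds
$C\ep^{k+1}$ and $C\ep^2$ hold there too.

It remains to make the mass exactly constant. Put
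$$
\uk:=v_U-e(t),\qquad
e(t):=\frac1{|\om|}\int_\om\big(v_U(x,t)-v_U(x,0)\big)\,dx.
$$
Then \eqref{constraints} holds. By \eqref{mass} and
$M(U)=\cO_{k+1}$, we have $|e|+|e'|=O(\ep^{k+2})$, so the residual
changes by $O(\ep^k)$ and \eqref{shape} is preserved. The last three
assertions of the theorem follow from $|v_U|\leq1$, $e(0)=0$ and
$2\ep\ell<\sqrt\ep$.\qed

\section{Error estimate}\label{s:error}

In this section $(v,\lambda):=(\uk,\lamk)$ is the layer of Theorem
\ref{th:error}. We abbreviate $u:=\ue$, $F:=F_\lambda$ and
$\delta:=P[v,\lambda]$. Integrals are taken over $\om$, the $L^p$
norm is $\|\cdot\|_p$, and $\|\cdot\|:=\|\cdot\|_2$. We shall use
twice the formula
\begin{equation}\label{Fprime}
F'(z)=1-3z^2+2\ep\lambda z.
\end{equation}

\subsection{The spectral bound}

\begin{lem}[Weighted spectral bound]\label{lem:spectrum}
There are $c_0,C>0$ such that, for all $t\in[0,T]$ and
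$R\in H^1(\om)$,
$$
\int\big(|\nabla R|^2-\ep^{-2}F'(v)R^2\big)
\geq\ep^2\|\nabla R\|^2+c_0\|\rho R\|^2-C\|R\|^2.
$$
\end{lem}

\begin{proof}
Let $X$ be a $C^1$ vector field with compact support in $\om$.
Expanding $\int|\nabla R-RX|^2\geq0$ and integrating by parts, we
find
\begin{equation}\label{hardy}
\int|\nabla R|^2\geq-\int\big(\dv X+|X|^2\big)R^2.
\end{equation}
With $q$ as in \eqref{shape}, we choose
$$
\eta:=\Big(1-\frac{d^2}{r_0^2}\Big)_+^3,\quad\xi:=\eta\nabla d,\quad
\beta:=\frac\lambda{\sqrt2}-\frac{\dv\xi}2,\quad
X:=\Big(\beta-\frac{\sqrt2}\ep\,q\Big)\xi.
$$
The functions $\xi$ and $\beta$ are bounded in $C^1(\overline\om)$.
Since $h$ is constant along normal lines, \eqref{theta} gives
$\sqrt2\,\ep\,\xi\cdot\nabla q=\eta(1-q^2)$. Using also
$v=q+O(\ep^2)$ and \eqref{Fprime}, we obtain
\begin{align*}
\dv X&=-\ep^{-2}\eta(1-q^2)-\sqrt2\,\ep^{-1}q\dv\xi+O(1),\\
|X|^2&=2\ep^{-2}\eta^2q^2-2\sqrt2\,\ep^{-1}\eta^2\beta q+O(1),\\
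\ep^{-2}F'(v)&=\ep^{-2}(1-3q^2)+2\ep^{-1}\lambda q+O(1).
\end{align*}
As $2\lambda-\sqrt2\dv\xi=2\sqrt2\,\beta$, the sum of these three
lines is
$$
-\frac{1-\eta^2}{\ep^2}\big(2-2\sqrt2\,\ep\beta q\big)
+\frac{1-\eta}{\ep^2}(3+2\eta)(1-q^2)+O(1).
$$
On $\om$ we have $cd^2\leq1-\eta\leq1-\eta^2\leq Cd^2$ and
$0\leq1-q^2\leq Ce^{-\sqrt2|\rho|}$. So the first term is at most
$-c\rho^2$, and the second is bounded. By \eqref{hardy}, the left
side $I$ of the inequality in the lemma satisfies
$$
I\geq c\|\rho R\|^2-C\|R\|^2.
$$
Since $F'(v)$ is bounded, we also have
$I\geq\|\nabla R\|^2-C\ep^{-2}\|R\|^2$. Adding these two bounds with
weights $1-\ep^2$ and $\ep^2$ proves the lemma.
\end{proof}

\subsection{The error between the Lagrange multipliers}

From now on $R:=u-v$ and $\omega(t):=\ep(\lambda_\ep-\lambda)$. The
function $R$ is uniformly bounded, satisfies $\partial_\nu R=0$ and
$\int R=0$ at all times, and solves
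\begin{equation}\label{eqR}
\partial_tR-\Delta R
=\ep^{-2}\big(F(u)-F(v)-\omega(1-u^2)\big)-\delta.
\end{equation}

\begin{lem}[The multiplier term]\label{lem:multiplier}
At every time at which $\|R\|\leq\ep^2$,
$$
-\ep^{-2}\omega\int(1-u^2)R
\leq c_0\|\rho R\|^2+C\|R\|^2+C\|\delta\|^2.
$$
\end{lem}

\begin{proof}
Let $B:=\int(1-u^2)$ and $E:=\int(1-u^2)R$. Since
$\int(1-q^2)\geq c\ep$ and $\|u-q\|_1=O(\ep^2)$, we have
$B\geq c\ep$. By Taylor's formula at $u$ and \eqref{Fprime},
$$
F(u)-F(v)=3(1-u^2)R-2R+O(\ep|R|+R^2).
$$
Integrate \eqref{eqR} over $\om$. The left side and the term $-2R$
have integral zero, so
$$
\omega B=3E+G,\qquad
|G|\leq C\big(\ep\|R\|_1+\|R\|^2+\ep^2\|\delta\|\big).
$$
Completing the square in $E$ and using $\|R\|\leq\ep^2$, we get
\begin{equation}\label{square}
-\frac{\omega E}{\ep^2}=-\frac{3E^2+GE}{\ep^2B}
\leq\frac{G^2}{12\,\ep^2B}
\leq C\big(\ep^{-1}\|R\|_1^2+\|R\|^2+\|\delta\|^2\big).
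\end{equation}
For $a\geq1$, integration along normal lines in the tube, and the
bound $|\rho|\geq r_0/\ep$ outside it, give
$\int(a^2+\rho^2)^{-1}\leq C(\ep/a+\ep^2)$ with $C$ independent of
$a$. By the Cauchy-Schwarz inequality, as in the usual proof of
Carlson's inequality,
$$
\ep^{-1}\|R\|_1^2
\leq C(a^{-1}+\ep)\big(a^2\|R\|^2+\|\rho R\|^2\big).
$$
Insert this in \eqref{square}, fix $a$ large, and take $\ep$ small.
\end{proof}

\subsection{Proof of Theorem \ref{th:error}}

Let $p:=\min(1,4/N)$. The exponent $4/(2-p)$ is at most $4$, and at
most $2N/(N-2)$ if $N\geq3$. Since $R$ is bounded and has mean zero,
the H\"older and Sobolev-Poincar\'e inequalities give
\begin{equation}\label{cubic}
\int|R|^3\leq C\int|R|^{2+p}\leq C\|R\|^p\|R\|_{4/(2-p)}^2
\leq C\|R\|^p\|\nabla R\|^2.
\end{equation}

Let $[0,t_\ep]\subset[0,T]$ be the largest interval on which
$\|R\|\leq\ep^{k-\frac34}$. We have $t_\ep>0$, because
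$R(\cdot,0)=\phi_\ep$. As $k\geq\max(N,4)+1=4/p+1$, on this interval
\begin{equation}\label{small}
\|R\|\leq\ep^2\qquad\text{and}\qquad
\ep^{-2}\|R\|^p\leq\ep^{2+p/4}.
\end{equation}
Multiply \eqref{eqR} by $R$, integrate, and use
$(F(u)-F(v))R\leq F'(v)R^2+C|R|^3$. The terms $c_0\|\rho R\|^2$ in
Lemmas \ref{lem:spectrum} and \ref{lem:multiplier} cancel. With
\eqref{cubic}, there remains
$$
\frac12\frac d{dt}\|R\|^2
\leq-\big(\ep^2-C\ep^{-2}\|R\|^p\big)\|\nabla R\|^2
+C\|R\|^2+C\|\delta\|^2.
$$
By \eqref{small}, the first term on the right is nonpositive for
small $\ep$. Gronwall's lemma and \eqref{residual} then yield
$$
\sup_{0\leq t\leq t_\ep}\|R(\cdot,t)\|
\leq C\big(\|\phi_\ep\|+\ep^k\big)=O(\ep^{k-\frac12}).
$$
For small $\ep$ this is strictly less than $\ep^{k-\frac34}$. Hence
$t_\ep=T$, and the theorem is proved.\qed

\end{document}
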